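\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\NN}{\mathcal N}
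\newcommand{\OO}{\mathcal O}
\newcommand{\Sol}{\mathcal S}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\FB}{\mathfrak B}
\newcommand{\ff}{\mathfrak f}
\newcommand{\sK}{\mathsf K}
\newcommand{\sM}{\mathsf M}
\newcommand{\sR}{\mathsf R}
\newcommand{\sT}{\mathsf T}
\newcommand{\bn}{\mathbf n}
\newcommand{\dd}{\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\title{Exponential mixing for the Navier--Stokes equation in an infinite pipe:\\
infinite energy, non-zero flux, and one-dimensional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the white-forced Navier--Stokes equation in the pipe $\R\times(-1,1)$ with no-slip walls and initial data of uniformly local energy. For every flux at which the Poiseuille flow is energy stable, we prove that the invariant measure is unique and exponentially mixing with respect to the uniformly local norm. This holds when sufficiently many elements of an arbitrary basis are forced, which improves Zhao's theorem on polynomial mixing at zero flux. In the absence of a deterministic force, it also holds for a single Brownian motion with a generic smooth profile supported in any prescribed rectangle, whatever the viscosity and the amplitude. The exponential order is optimal, and the mixing estimate fails for large flux.
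\end{abstract}
\tableofcontents

\section{Introduction}
This paper concerns the long-time statistics of the randomly forced Navier--Stokes (NS) equation in $D:=\R\times(-1,1)$ with a prescribed flux $\Phi\in\R$:
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla\mathfrak p-\nu\Delta u=h+\partial_tW,\qquad (x,y)\in D,\\
\dive u=0,\qquad u|_{\partial D}=0,\qquad \int_{-1}^1u_1\,\dd y=\Phi .
\end{cases}
\end{equation}
Let $H$ be the space of divergence-free fields in $L^2(D)$ with zero normal trace, with the $L^2$-norm $\|\cdot\|$, and let $V:=H\cap H^1_0$. We always assume that $\nu>0$, $h\in H$, and
\[
W(t)=\sum\nolimits_{j}b_je_j\beta_j(t),\qquad e_j\in H,\qquad \FB_0:=\sum\nolimits_jb_j^2\|e_j\|^2<\infty,
\]
where the $\beta_j$ are independent standard Brownian motions.

Write $u=U+v$, where $U:=\frac{3\Phi}4(1-y^2,0)$ is the Poiseuille flow. With $\Pi$ the Leray projection, put
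\[
A:=-\Pi\Delta,\qquad B(v,w):=\Pi(v\cdot\nabla)w,\qquad Q(v,w):=B(v,w)+B(w,v),\qquad \A:=\nu A+Q(U,\cdot).
\]
Then $v$ has zero flux and solves
\begin{equation}\label{eq}
\partial_tv+\A v+B(v,v)=h+\partial_tW,\qquad v(0)=v_0 .
\end{equation}
The Poiseuille flow is \emph{energy stable} if
\begin{equation}\label{ES}
\nu_0:=\nu-\frac{|\Phi|}{\Phi_*}>0,\qquad\text{where}\quad
\frac1{\Phi_*}:=\sup_{v\in V\setminus\{0\}}\frac{3\left|\int_Dy\,v_1v_2\right|}{2\|\nabla v\|^2}\le\frac3{\pi^2}.
\end{equation}
In this case $\langle\A v,v\rangle\ge\nu_0\|\nabla v\|^2$. At zero flux, \eqref{ES} holds for every viscosity.

\subsection{The main results}
\subsubsection{Global well-posedness in the uniformly local spaces}
Let $D_j:=(j,j+1)\times(-1,1)$. Denote by $H_b$ the space of divergence-free fields with zero normal trace and zero flux for which
\[
\|v\|_b:=\sup_{j\in\Z}\|v\|_{L^2(D_j)}<\infty .
\]
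As in \cite{Z26a}, the phase space $X$ is the set $H_b$ with the metric
\[
d_{\loc}(v,w):=\sum\nolimits_{k\ge1}2^{-k}\big(1\wedge\|v-w\|_{L^2((-k,k)\times(-1,1))}\big)\le2\|v-w\|_b .
\]

\begin{definition}\label{def}
An adapted $X$-valued process $v$ is an \emph{infinite-energy solution} of \eqref{eq} if the following conditions hold almost surely.
\begin{enumerate}
\item One has $v|_{\partial D}=0$ for almost every $t$, and for every $T>0$,
\begin{equation}\label{class}
\sup_{t\le T}\|v(t)\|_b^2+\sup_j\int_0^T\|\nabla v\|^2_{L^2(D_j)}\dd t<\infty .
\end{equation}
\item The time-integrated equation holds for all $t\ge0$ when tested against compactly supported elements of $V$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{MT1}
For any $\Phi\in\R$ and $v_0\in X$, equation \eqref{eq} has a unique infinite-energy solution, and these solutions form a Markov family. If $v_0^n\in H$ are bounded in $H_b$ and converge to $v_0$ in $X$, then almost surely the corresponding finite-energy solutions satisfy $v^n(t)\rightharpoonup v(t)$ in $L^2(D_j)$ for all $j$ and $t$.
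\end{theorem}

Definition~\ref{def} does not ask for strong continuity in time. By uniqueness, our solutions coincide with those of \cite{Z26a} under the hypotheses of that paper.

\subsubsection{Mixing for the finite-energy solutions}
For an open rectangle $\OO\Subset D$, let $\VV_\OO$ be the Fr\'echet space of smooth divergence-free fields supported in $\overline\OO$. A subset of $\VV_\OO$ is \emph{residual} if it contains a countable intersection of open dense sets. Such a set is dense.

\begin{theorem}\label{MT2}
Assume \eqref{ES}. The conclusion below holds in each of the following cases.
\begin{enumerate}
\item[\rm(a)] Let $\{e_j\}$ be any orthonormal basis of $H$, and let $\mathcal K\subset\ell^2$ be compact. There is an integer $N$, depending on $\mathcal K,\nu,\Phi,h$ and the basis, such that the conclusion holds whenever $\{b_j\}\in\mathcal K$ and $b_1,\dots,b_N\ne0$.
\item[\rm(b)] Let $\OO\Subset D$ be any open rectangle, let $h$ be smooth near $\overline\OO$, and let $J\ge1$ and $e_2,\dots,e_J\in C_0^\infty(D)\cap H$. There is a residual set $\GG\subset\VV_\OO$, depending only on $\OO,h,e_2,\dots,e_J$, such that the conclusion holds for $W=\sum_{j\le J}b_je_j\beta_j$ whenever $e_1\in\GG$, $b_1\ne0$, and
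\begin{equation}\label{acc}
\dist_H\big(h,\spn\{b_je_j\}\big)\le\nu_0^2 .
\end{equation}
\end{enumerate}
Equation \eqref{eq} has a unique invariant probability measure $\mu$ on $H$, and there are $C,\gamma>0$ such that
\begin{equation}\label{mixH}
\Big|\E f(v(t))-\int f\,\dd\mu\Big|\le C\|f\|_{\lip(H)}(1+\|v_0\|)e^{-\gamma t}
\end{equation}
for all $t\ge0$, $v_0\in H$, and bounded Lipschitz $f:H\to\R$.
\end{theorem}

Taking $h=0$ and $J=1$ in (b), we see that \emph{one} Brownian motion acting in an arbitrarily small rectangle suffices. The same profile works for every viscosity, every non-zero amplitude, and every flux satisfying \eqref{ES}. For an arbitrary $h$ that is smooth near $\overline\OO$, two Brownian motions suffice, since $e_2$ can be taken close to $h$.

\subsubsection{Mixing for the infinite-energy solutions}
For a Borel function $f:X\to\R$, let $\|f\|_{\lip(H_b)}$ be the sum of $\sup|f|$ and the Lipschitz constant of $f$ with respect to $\|\cdot\|_b$. Our main result is the following.

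\begin{theorem}\label{MT3}
In both cases of Theorem~\ref{MT2}, the following statements hold.
\begin{enumerate}
\item There are $C,\gamma>0$ such that, for all $t\ge0$, $v_0\in X$, and bounded Borel $f:X\to\R$,
\begin{equation}\label{mixX}
\Big|\E f(v(t))-\int f\,\dd\mu\Big|\le C\|f\|_{\lip(H_b)}\big(1+\|v_0\|_b^2\big)e^{-\gamma t}.
\end{equation}
\item The measure $\mu$ is the only invariant probability measure on $X$. For every initial law on $X$, the law of $v(t)$ converges to $\mu$ in the dual-Lipschitz metric.
\end{enumerate}
\end{theorem}

The main theorem of Zhao \cite{Z26a} gives the bound $C_{q,R}(1+t)^{-q}$, for every $q$, when $\Phi=0$, $\|v_0\|_b\le R$, and $f$ is Lipschitz for $d_{\loc}$. It requires a regular, spatially decaying basis and coefficients in a weighted ball, which is compact in $\ell^2$ by \cite[Lemma~2.8]{Z26a}. That theorem is therefore contained in case (a). Theorem~\ref{MT3} makes the rate exponential, enlarges the class of observables, and covers all energy stable fluxes. Case (b) removes the dependence of the number of forced modes on the viscosity and on the size of the noise.

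The next statement shows that neither the order of convergence nor the presence of a restriction on the flux can be improved upon in \eqref{mixX}.

\begin{prop}\label{sharp}
Let $f_\infty(v):=1\wedge\limsup_{j\to+\infty}\|v\|_{L^2(D_j)}$, so that $\|f_\infty\|_{\lip(H_b)}\le2$ and $f_\infty=0$ on $H$. For any $h$ and $W$, the following statements hold.
\begin{enumerate}
\item If $v_0=(\sin\pi y,0)$, then $\E f_\infty(v(t))\ge\frac12e^{-\nu\pi^2t}$. Thus $\gamma\le\nu\pi^2$ in \eqref{mixX}.
\item If $|\Phi|/\nu$ is sufficiently large, then $\sup_{\|v_0\|_b\le1}\E f_\infty(v(t))$ does not tend to $0$. Thus \eqref{mixX} fails for every probability measure $\mu$ on $X$.
\end{enumerate}
\end{prop}

\subsection{Literature review and the strategy of the proof}
\subsubsection{Literature review}
The ergodic theory of the NS equation in bounded domains is presented in \cite{KS12}. On the torus, Hairer and Mattingly \cite{HM06,HM08} obtained mixing with a number of forced modes independent of the viscosity. Bounded noises that are localized or highly degenerate were treated by Shirikyan \cite{S15} and by Kuksin, Nersesyan, and Shirikyan \cite{KNS20}. Liu, Xiang, and Zhang \cite{LXZ26} proved exponential mixing under slip boundary conditions for a localized force generated by a stochastic heat equation. The result closest to case (b) is due to Zhao \cite{Z26b}, who obtains exponential mixing in bounded no-slip domains with $33$ localized forced directions.

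In unbounded Poincar\'e domains, Nersesyan \cite{N22} proved exponential mixing of finite-energy solutions for bounded noise. For white noise, polynomial rates were obtained in \cite{NZ24} for the damped equation in the plane and in \cite{Z26a} for the pipe. The latter paper answers, at zero flux, a question of Kuksin and Shirikyan \cite{KS17} on non-decaying pipe flows, and announces further work on non-zero flux. The deterministic theory in $H_b$ is due to Zelik \cite{Ze07} and to Anthony and Zelik \cite{AZ14}.

\subsubsection{The strategy of the proof}
\paragraph{Finite-energy solutions.}
We couple two nearby solutions by a finite-dimensional shift of the noise, found from approximate controllability of the linearized equation. This idea comes from \cite{S15,KNS20}. Its Gaussian version, combined with synchronous coupling at high energy, is that of Liu and Lu \cite{LL26}, and Section~\ref{sec3} has the same structure as their argument. The distance we use is taken from \cite{BKS20}, and the last step is the weak Harris argument of \cite{HMS11}.

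The criterion of \cite{LL26} requires the compact part of the linearization to be norm continuous on compact sets of states. In the pipe, a bounded amount of energy can escape to infinity. We show that the escaping part increases the linearized solution by a factor that does not depend on time, and so is eventually beaten by dissipation. This uses energy arguments in the spirit of Rosa \cite{R98}.

\paragraph{One forced direction.}
If a solution $\phi$ of the adjoint equation is orthogonal to $e=e_1$, then it is orthogonal to all the fields $L_e^ne$, where $L_e:=Q(e,\cdot)$. This follows from the roughness of Brownian paths, as in \cite{MP06}. The new point is that these fields suffice for generic $e$. After a tiny high-frequency wave is added to $e$, the field $L_e^ne$ is dominated in a negative Sobolev norm by the Reynolds stress of the wave, which we can prescribe. Generating a stress by oscillations is familiar from convex integration \cite{DS13}. The negative norm is admissible because $\phi$ is two derivatives smoother than $e$. A Baire argument then shows that the strain of $\phi$ vanishes on an open set.

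\paragraph{Infinite-energy solutions.}
As in \cite{Z26a}, we compare $v$ with a finite-energy solution started at a late time. We obtain its initial value by cutting off $v$ where the forcing is negligible. The estimates use slowly varying weights as in \cite{Ze07,AZ14}. In place of the backward Stokes corrector of those papers, which is not adapted, we construct a time-independent symmetric multiplier to which the It\^o formula applies.

\subsection{Further discussions}
Several questions are not settled here. We have no result for fluxes between the energy threshold and the range of Proposition~\ref{sharp}, and that proposition does not exclude mixing in $d_{\loc}$ at large flux. We do not know whether \eqref{acc} can be omitted in case (b), and we give no explicit element of $\GG$. Noise of infinite energy is not considered.

\subsection*{Organization of the paper}
Section~\ref{sec2} treats the linearized control problem, and Section~\ref{sec3} proves Theorem~\ref{MT2}. Section~\ref{sec4} constructs the weighted energies. Theorem~\ref{MT3} and Proposition~\ref{sharp} are proved in Section~\ref{sec5}. The appendices contain the basic energy bounds and the proof of Theorem~\ref{MT1}.

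\subsection*{Notations}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(D)$, and $V$ has the norm $\|\nabla v\|$. The operator $A$ is positive and self-adjoint, with domain $V\cap H^2$.
\item For $v\in H^1_0$ and weights $\theta=\theta(x)$, we use the inequalities $2\|\theta v\|^2\le\|\theta\nabla v\|^2$ and $\|v\|_4^2\le\sqrt2\|v\|\|\nabla v\|$.
\item For $v\in H_b$, the stream function $\psi_v:=\int_{-1}^yv_1\dd y'$ vanishes on $\partial D$, and $v=\nabla^\perp\psi_v$ with $\nabla^\perp:=(\partial_y,-\partial_x)$. For $\theta=\theta(x)$ we set
\[
\sT_\theta v:=\nabla^\perp(\theta\psi_v)=\theta v-(0,\theta'\psi_v).
\]
\item $\eta_j(x)=\eta_0(x-j)\ge0$, $j\in\Z$, is a smooth partition of unity with $\supp\eta_0\subset(-1,1)$.
\item $\Sigma\phi:=\nabla\phi+(\nabla\phi)^{\top}$. Thus $\langle Q(v,w),\phi\rangle=-\int_D\Sigma\phi:v\otimes w$ for $\phi\in V$.
\item $C$ and $c$ are positive constants that may change from line to line.
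\end{itemize}

\section{Finite-dimensional stabilization}\label{sec2}
Fix $T>0$. Let $\XX:=C([0,T];H)\cap L^2(0,T;V)$, which embeds in $L^4((0,T)\times D)$, and let $\XX^0$ consist of its elements vanishing at $t=0$. The solution of
\begin{equation}\label{OU}
\partial_tZ+\nu AZ=h+\partial_tW,\qquad Z(0)=0,
\end{equation}
is a Gaussian random variable in $\XX^0$. For $a\in H$ and any path $Z\in\XX^0$, define $v=\Sol(a,Z)\in\XX$ by
\[
\partial_t(v-Z)+\nu A(v-Z)+Q(U,v)+B(v,v)=0,\qquad v(0)=a .
\]
When $Z$ is given by \eqref{OU}, this is the finite-energy solution of \eqref{eq}. We write $\Sol_T(a,Z):=v(T)$. Let $w_T(a,Z;\xi,\zeta)$ be the value at time $T$ of the solution of
\begin{equation}\label{lin}
\partial_tw+\A w+Q(v,w)=\zeta,\qquad w(0)=\xi .
\end{equation}

For a subspace $H_0\subset H$, let $\EE(H_0)$ be the linear span of the functions $c(t)e$ with $c\in L^2(0,T)$ and $e\in H_0$. We call $Z$ \emph{$H_0$-controllable} if $\{w_T(a,Z;0,\zeta):\zeta\in\EE(H_0)\}$ is dense in $H$ for every $a\in H$. The adjoint of \eqref{lin} is
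\begin{equation}\label{adj}
-\partial_t\phi+\nu A\phi=\Pi\big((\Sigma\phi)u\big),\qquad u=U+v,\qquad\phi\in\XX,
\end{equation}
and $\langle w(T),\phi(T)\rangle=\int_0^T\langle\zeta,\phi\rangle\dd t$ when $\xi=0$. Hence $Z$ is $H_0$-controllable if every solution of \eqref{adj} that is orthogonal to $H_0$ at all times satisfies $\phi(T)=0$. In particular, every path is $H_0$-controllable when $H_0$ is dense.

This section proves the following two propositions. Put
\[
\Gamma(a,Z):=\exp\Big(\nu_0^{-1}\int_0^T\|\nabla v\|^2\dd t\Big).
\]

\begin{prop}\label{stab}
Assume \eqref{ES}. Let $R>0$, and let $\CC\subset\XX^0$ be a compact set of $H_0$-controllable paths. There are a finite-dimensional space $\EE_0\subset\EE(H_0)$ and a finite family of Lipschitz maps $\zeta:\XX^0\to\EE_0$ with bounded supports having the following property. For any $\|a\|\le R$ and $\|\xi\|\le1$, one of these maps satisfies
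\begin{equation}\label{stab1}
\|w_T(a,Z;\xi,\zeta(Z))\|\le2e^{\nu_0^{-2}\|a\|^2-\nu_0T}+\I_{\{Z\notin\CC\}}\Gamma(a,Z)\qquad\text{for all }Z\in\XX^0 .
\end{equation}
\end{prop}

\begin{prop}\label{one}
Let $\OO,h,e_2,\dots,e_J$ be as in Theorem~\ref{MT2}(b). There is a residual set $\GG\subset\VV_\OO$ such that, for all $e_1\in\GG$, all $\nu,\Phi,T$, and all $b_1,\dots,b_J$ with $b_1\ne0$, the solution of \eqref{OU} is almost surely $\R e_1$-controllable.
\end{prop}

\subsection{Stabilization on bounded sets}
\begin{proof}[Proof of Proposition~\ref{stab}]
Let $\mathbb B:=\{(a,\xi):\|a\|\le R,\ \|\xi\|\le1\}$ with the weak topology. This is a compact metrizable space.

\step{I} Fix $(a,\xi,Z)\in\mathbb B\times\CC$ and choose $\zeta\in\EE(H_0)$ with $\|w_T(a,Z;\xi,\zeta)\|\le\frac12e^{-\nu_0T}$. We claim that
\begin{equation}\label{nbhd}
\|w_T(a',Z';\xi',\zeta)\|\le2e^{\nu_0^{-2}\|a'\|^2-\nu_0T}
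\end{equation}
for all $(a',\xi',Z')$ in a neighborhood of $(a,\xi,Z)$ in $\mathbb B\times\XX^0$. It suffices to prove this for large $n$ along any sequence $a_n\rightharpoonup a$, $\xi_n\rightharpoonup\xi$, $Z_n\to Z$. By Lemma~\ref{det}, replacing $Z_n$ by $Z$ changes the left-hand side by $o(1)$, so we make this replacement.

Let $v_n,w_n$ and $v,w$ be the corresponding solutions. The differences $z_n:=v_n-v$ and $r_n:=w_n-w$ satisfy
\[
\partial_tz_n+\A z_n+B(v_n,z_n)+B(z_n,v)=0,\qquad
\partial_tr_n+\A r_n+Q(v_n,r_n)+Q(z_n,w)=0 .
\]
They are bounded in $\XX\cap H^1(0,T;V^*)$. By the Aubin--Lions lemma, they are relatively compact in $L^2((0,T)\times D_j)$ for every $j$. Their limit points solve the limiting equations with zero initial data and therefore vanish. Thus $|z_n|^2$ and $|r_n|^2$ are bounded in $L^2((0,T)\times D)$ and tend to zero locally in $L^1$, so they converge weakly to zero in $L^2$. Since $|v|^2,|w|^2\in L^2$, we obtain
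\begin{equation}\label{cross}
(|z_n|+|r_n|)(|v|+|w|)\to0\qquad\text{in }L^2((0,T)\times D).
\end{equation}

Test the first equation with $z_n$. Since $|\langle B(z_n,v),z_n\rangle|\le\int|z_n||v||\nabla z_n|$, relation \eqref{cross} gives
\[
2\nu_0\int_0^T\|\nabla z_n\|^2\dd t\le\|a_n-a\|^2+o(1)\le\|a_n\|^2+o(1).
\]
Next, test the second equation with $r_n$. By \eqref{cross}, the terms $\langle B(r_n,v),r_n\rangle$ and $\langle Q(z_n,w),r_n\rangle$ tend to zero in $L^1(0,T)$. The remaining term $\langle B(r_n,z_n),r_n\rangle$ is bounded by $\sqrt2\|r_n\|\|\nabla r_n\|\|\nabla z_n\|$. Hence, up to an error tending to zero in $L^1(0,T)$,
\[
\tfrac{\dd}{\dd t}\|r_n\|^2\le\big(-2\nu_0+2\nu_0^{-1}\|\nabla z_n\|^2\big)\|r_n\|^2 .
\]
As $\|\xi_n-\xi\|\le1+o(1)$, it follows that $\|r_n(T)\|\le\exp(\nu_0^{-2}\|a_n\|^2-\nu_0T)+o(1)$. This proves the claim.

\step{II} Cover $\mathbb B\times\CC$ by finitely many open sets $\mathbb B_i\times\{\|Z-Z_i\|_\XX<s_i\}$ such that \eqref{nbhd} holds with a control $\zeta_i$ on $\mathbb B_i\times\{\|Z-Z_i\|_\XX<2s_i\}$. Let $\chi_i:\XX^0\to[0,1]$ be Lipschitz, equal to $1$ on the smaller ball and to $0$ outside the larger one. Given $(a,\xi)$, let $I:=\{i:(a,\xi)\in\mathbb B_i\}$ and
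\[
\rho_i:=\frac{\chi_i}{\max\{1,\sum_{l\in I}\chi_l\}},\qquad\zeta(Z):=\sum_{i\in I}\rho_i(Z)\zeta_i .
\]
Only finitely many maps arise in this way. The sum $\rho:=\sum_{i\in I}\rho_i$ is at most $1$ and equals $1$ on $\CC$. By linearity,
\[
w_T(a,Z;\xi,\zeta(Z))=\sum_{i\in I}\rho_i\,w_T(a,Z;\xi,\zeta_i)+(1-\rho)\,w_T(a,Z;\xi,0).
\]
Now \eqref{stab1} follows from \eqref{nbhd} and \eqref{diff}.
\end{proof}

\subsection{Controllability by a single direction}
In this subsection, $W=\sum_{j\le J}b_je_j\beta_j$ is a fixed continuous path, $e_1\in\VV_\OO$, and $\phi$ solves \eqref{adj}. Put $\bar v:=v-W$. On every compact interval $I\subset(0,T)$,
\begin{equation}\label{reg}
\bar v,\phi\in H^1(I;H)\cap L^2(I;H^2)\cap C(I;V),\qquad v\in C(I;H^{3/2}).
\end{equation}
Indeed, the assertion for $\bar v$ is the usual strong regularity in two dimensions, since $W$ is continuous with values in the domain of $A$. The bound $\|A^{-1/8}B(v,v)\|\le C\|v\|_8\|\nabla v\|$ and the Duhamel formula then show that $A^{3/4}\bar v\in C(I;H)$. In particular, $u$ is bounded on $I\times D$. The assertion for $\phi$ now follows from maximal $L^2$-regularity of the Stokes system.

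We extend fields across the walls by reflection, with even first component and odd second component. This turns $\Pi$ into a bounded Fourier multiplier on the cylinder $\R\times(\R/4\Z)$, and Sobolev norms of negative order refer to that cylinder. For $e\in\VV_\OO$, the operator
\[
L_eg:=Q(e,g)=\Pi\dive(e\otimes g+g\otimes e)
\]
is bounded from $H^{s+1}$ to $H^s$ for every $s\in\R$. Hence $L_e^ne\in H\cap H^s$ for all $n$ and $s$. These fields need not vanish on $\partial D$.

\subsubsection{Propagation of orthogonality}
Write $\delta_\tau g(t):=g(t+\tau)-g(t)$, where $\tau$ tends to zero along the sequence $2^{-l}$. Call the path $(\beta_1,\dots,\beta_J)$ \emph{good} if it is $\frac25$-H\"older continuous on $[0,T]$ and
\begin{equation}\label{QV}
\tau^{-1}\int_0^t\delta_\tau\beta_i\,\delta_\tau\beta_j\,\dd s\to t\,\I_{\{i=j\}}\qquad\text{for all $i,j$ and all rational }t\in(0,T).
\end{equation}
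The left-hand side has mean $t\,\I_{\{i=j\}}$ and variance $O(\tau)$, so almost every path is good.

\begin{lemma}\label{bracket}
Suppose that the path is good, $b_1\ne0$, and $\langle\phi,e_1\rangle=0$ on $(0,T)$. Then $\langle\phi,L_{e_1}^ne_1\rangle=0$ on $(0,T)$ for all $n$.
\end{lemma}

\begin{proof}
It suffices to show that $\langle\phi,g\rangle\equiv0$ implies $\langle\phi,L_{e_1}g\rangle\equiv0$ for $g\in H\cap H^3$. Differentiating in time gives
\begin{equation}\label{wiener}
Y+\sum\nolimits_jc_j\beta_j=0,\qquad Y:=\nu\langle A\phi,g\rangle+\langle\phi,Q(U+\bar v,g)\rangle,\qquad c_j:=b_j\langle\phi,Q(e_j,g)\rangle .
\end{equation}
All time norms below are taken on compact subintervals of $(0,T)$. By \eqref{reg}, the norms of $\delta_\tau\phi$ and $\delta_\tau\bar v$ in $L^2_tH$ are $O(\tau)$. Hence the increments of $c_j$ and of the second term of $Y$ are $O(\tau)$ in $L^2_t$.

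By interpolation, $\|\delta_\tau\phi\|_{L^2_tV}+\|\delta_\tau\bar v\|_{L^2_tL^\infty}=O(\tau^{1/2})$. Therefore $\delta_\tau((\Sigma\phi)u)$ is $O(\tau^{2/5})$ in $L^2_tL^2$. Maximal regularity, with a cutoff in time, yields $\|\delta_\tau\phi\|_{L^2_tH^2}=O(\tau^{2/5})$. Integration by parts and the trace inequality give
\[
|\langle A\varphi,g\rangle|\le C_g\big(\|\nabla\varphi\|+\|\nabla\varphi\|_{L^2(\partial D)}\big)\le C_g\|\varphi\|^{1/4}\|\varphi\|_{H^2}^{3/4},\qquad\varphi\in V\cap H^2 .
\]
Consequently, $\|\delta_\tau Y\|_{L^2_t}=O(\tau^{11/20})$. By \eqref{wiener}, for every compact interval $I\subset(0,T)$,
\[
\tau^{-1}\int_I\Big|\sum\nolimits_jc_j\,\delta_\tau\beta_j\Big|^2\dd t\to0 .
\]
The $c_j$ are continuous. Approximating them uniformly by step functions and using \eqref{QV}, we see that the same expression tends to $\int_I\sum_jc_j^2\,\dd t$. Hence $c_1\equiv0$.
\end{proof}

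\subsubsection{Interior regularity of the adjoint solution}
Fix a rectangle $\OO'$ with $\OO\Subset\OO'\Subset D$ such that $h$ is smooth near $\overline{\OO'}$. Fix also $\chi_0\in C_0^\infty(\OO')$ equal to $1$ near $\overline\OO$, and set $\tilde\phi:=\nabla^\perp(\chi_0\psi_\phi)$.

\begin{lemma}\label{interior}
For each $k\ge3$, there is a continuous function $C_k:[1,\infty)\to[1,\infty)$, depending only on $k,\OO',\chi_0$, with the following property. Let $I\subsetneq I'$ be concentric compact intervals in $(0,T)$, and suppose that $M\ge1$ bounds all the quantities
\begin{gather*}
\nu^{\pm1},\quad|I'|,\quad|I'\setminus I|^{-1},\quad\|u\|_{L^\infty(I'\times\OO')},\quad\|u\|_{L^2(I';H^1(\OO'))},\quad\|\phi\|_\XX,\\
\|h\|_{H^k(\OO')},\quad\|W\|_{L^\infty(I';H^k)}.
\end{gather*}
Then $\|\tilde\phi\|_{L^2(I;H^{k+2})}\le C_k(M)$.
\end{lemma}

\begin{proof}
We work on a finite decreasing sequence of cylinders between $I'\times\OO'$ and $I\times\supp\chi_0$, and write $Y^j:=L^\infty_tH^j\cap L^2_tH^{j+1}$. Suppose that $j\ge1$, that $z\in Y^{j-1}$ is divergence-free, and that
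\[
\curl(\pm\partial_tz-\nu\Delta z-F)=0,\qquad F\in L^2_tH^{j-1}.
\]
The interior energy estimate for the heat equation gives $\curl z\in Y^{j-1}$ on a smaller cylinder. The interior div--curl estimate then gives $z\in Y^j$, with a bound depending only on $j$, $M$, and the preceding norms.

Apply this to $z=u-W$ and $F=h+\nu\Delta W-\dive(u\otimes u)$ for $j=1,\dots,k-1$, using $\|u\otimes u\|_{H^j}\le C\|u\|_\infty\|u\|_{H^j}$. We obtain $u\in Y^{k-1}$.

Next take $z=\phi$ and $F=(\Sigma\phi)u$. Since $k-1\ge2$, elements of $H^{k-1}$ are multipliers of $H^{j-1}$ for $j\le k$. This gives $\phi\in Y^k$, and in particular $\nabla\phi$ is bounded. Finally,
\[
\|(\Sigma\phi)u\|_{H^k}\le C\big(\|\phi\|_{H^{k+1}}\|u\|_\infty+\|\nabla\phi\|_\infty\|u\|_{H^k}\big)
\]
is square integrable in time. One more step gives $\phi\in Y^{k+1}$.
\end{proof}

\subsubsection{High-frequency perturbations of the profile}
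For a unit vector $\bn$ and $\chi\in C_0^\infty(\OO)$, let $\bn^\perp:=(n_2,-n_1)$ and
\[
g_{\chi,\bn}:=\Pi\dive(\chi^2\,\bn^\perp\otimes\bn^\perp),\qquad
\UU_{\chi,\bn}:=\{e\in\VV_\OO:\ \bn\cdot e\text{ has no zeros on }\supp\chi\}.
\]
The set $\UU_{\chi,\bn}$ is open.

\begin{lemma}\label{wave}
Let $e\in\UU_{\chi,\bn}$ and $k\ge3$. There are $p_\lambda\in\VV_\OO$ such that, as $\lambda\to\infty$,
\[
\|p_\lambda\|_{H^k}\to0,\qquad
\lambda^{-1}L_{e+p_\lambda}^{2k+3}(e+p_\lambda)\to2(-1)^{k+1}g_{\chi,\bn}\quad\text{in }H^{-k-2}.
\]
\end{lemma}

\begin{proof}
Set $n:=2k+3$, $m:=k+2$, and $\epsilon:=\lambda^{-k-1/2}$, so that $\epsilon^2\lambda^{n-1}=\lambda$. With $\mathbf x=(x,y)$, define
\[
p=p_\lambda:=\epsilon\lambda^{-1}\nabla^\perp\big(\varrho\sin(\lambda\,\bn\cdot\mathbf x)\big),\qquad\varrho:=\chi\,(\bn\cdot e)^{-k-1}.
\]
Then $\|p\|_{H^s}\le C_s\epsilon\lambda^s$ for all $s\in\R$, and $\|p\|_{C^s}\le C_s\epsilon\lambda^s$ for integers $s\ge0$. In particular, $\|p\|_{H^k}=O(\lambda^{-1/2})$.

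Expand $(L_e+L_p)^n(e+p)$. The \emph{degree} of a term is the number of occurrences of $p$. By the Leibniz rule and induction, a term $q$ of degree $d$ containing $l$ operators satisfies
\begin{equation}\label{word}
\|q\|_{H^s}\le C\epsilon^d\lambda^{l+s}\qquad\text{for integers }s\ge0 .
\end{equation}

\step{I} We bound the negligible terms in $H^{-m}$. The term of degree zero is $O(1)$. By \eqref{word}, the terms of degree at least three are $O(\epsilon^3\lambda^n)=O(1)$.

The terms of degree one are $L_e^np$ and $L_e^iQ(p,L_e^je)$ with $i+j=n-1$. Since $L_e^je$ is a multiplier of every $H^s$, they are bounded by $C\|p\|_{H^{n-m}}=O(\lambda^{1/2})$.

A term of degree two has the form $L_e^iQ(p,q)$, where $q$ has degree one and contains $n-1-i$ operators. If $i\ge1$, then $i+1-m\le i-1$, and \eqref{word} gives
\[
\|L_e^iQ(p,q)\|_{H^{-m}}\le C\|p\otimes q\|_{H^{i-1}}\le C\epsilon^2\lambda^{n-2}=O(1).
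\]

\step{II} The remaining terms add up to $Q(p,q)$, where
\[
q=L_e^{n-1}p+\sum_{i+j=n-2}L_e^iQ(p,L_e^je)=2L_e^{n-1}p+O_{L^2}(\epsilon\lambda^{n-2}).
\]
For divergence-free $g$, the field $(e\cdot\nabla)g-(g\cdot\nabla)e$ is divergence-free. Hence
\[
L_eg=(e\cdot\nabla)g+(2\Pi-I)(g\cdot\nabla)e,
\]
and the last term is an operator of order zero in $g$. As $n-1=2k+2$, we find
\[
q=2(-1)^{k+1}\epsilon\lambda^{n-1}(\bn\cdot e)^{2k+2}\varrho\cos(\lambda\,\bn\cdot\mathbf x)\,\bn^\perp+O_{L^2}(\epsilon\lambda^{n-2}).
\]
Since $p=\epsilon\varrho\cos(\lambda\,\bn\cdot\mathbf x)\bn^\perp+O_{L^\infty}(\epsilon/\lambda)$, it follows that
\[
p\otimes q+q\otimes p=2(-1)^{k+1}\lambda\,\chi^2\big(1+\cos(2\lambda\,\bn\cdot\mathbf x)\big)\,\bn^\perp\otimes\bn^\perp+O_{L^2}(1).
\]
The oscillating part is $O(1)$ in $H^{-1}$. Therefore $Q(p,q)=2(-1)^{k+1}\lambda\,g_{\chi,\bn}+O_{H^{-2}}(1)$, which completes the proof.
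\end{proof}

\subsubsection{Generic profiles}
We use the following unique continuation theorem of Fabre \cite{F96}, which extends \cite{FL96}. Let $\Omega\subset\R^2$ be a bounded smooth domain and $I$ a compact interval. Let $a\in L^\infty(I\times\Omega)$ be a vector field and $c\in C(I;L^r(\Omega))$, $r>2$, a matrix field. Suppose that $z\in L^2(I;H^1(\Omega))$ and $\mathfrak q\in L^2(I\times\Omega)$ satisfy
\[
\partial_tz-\nu\Delta z+(a\cdot\nabla)z+cz+\nabla\mathfrak q=0,\qquad\dive z=0,
\]
with no boundary condition. If $z$ vanishes on $I\times\Omega_0$ for a non-empty open set $\Omega_0\subset\Omega$, then $z\equiv0$.

\begin{proof}[Proof of Proposition~\ref{one}]
\textbf{Step I.} We construct $\GG$. Let $\bn$ range over a countable dense subset of the unit circle. Let $\chi$ range over the rational translates and dilates of a fixed bump function that are supported in $\OO$. Put
\[
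M_k(e):=k\Big(1+\|e\|_{H^k}+\|h\|_{H^k(\OO')}+\sum\nolimits_{j=2}^J\|e_j\|_{H^k}\Big).
\]
For $l\ge3$, let $\GG_{\chi,\bn,l}$ be the set of $e\in\VV_\OO$ for which there are $k\ge l$ and $c\in\R$ with
\begin{equation}\label{generic}
C_k(M_k(e))\,\big\|c\,L_e^{2k+3}e-g_{\chi,\bn}\big\|_{H^{-k-2}}<1/k .
\end{equation}
This set is open. Every neighborhood of a point of $\VV_\OO$ contains an $H^k$-ball around that point for some $k\ge l$, and $C_k(M_k(\cdot))$ is bounded on this ball. By Lemma~\ref{wave}, the closure of $\GG_{\chi,\bn,l}$ therefore contains $\UU_{\chi,\bn}$. Hence the set
\[
\GG:=(\VV_\OO\setminus\{0\})\cap\bigcap_{\chi,\bn,l}\Big(\GG_{\chi,\bn,l}\cup\big(\VV_\OO\setminus\overline{\UU_{\chi,\bn}}\big)\Big)
\]
is residual. Its definition does not involve $\nu,\Phi,T$, or the $b_j$.

\step{II} Let $e=e_1\in\GG$, let the Brownian path be good, and let $a\in H$ be arbitrary. Suppose that $\phi$ solves \eqref{adj} and $\langle\phi,e\rangle\equiv0$. We show that $\Sigma\phi$ vanishes on a ball.

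Fix $I\subsetneq I'$ as in Lemma~\ref{interior}. For all large $k$, the hypothesis of that lemma holds with $M=M_k(e)$. Indeed, its first six quantities and $\max_j\sup_{t\le T}|b_j\beta_j(t)|$ are finite and independent of $k$. Since $\tilde\phi=\phi$ near $\supp e$, Lemma~\ref{bracket} gives $\langle\tilde\phi,L_e^ne\rangle=0$ for all $n$. If $e\in\UU_{\chi,\bn}$, then \eqref{generic} holds for arbitrarily large $k$, and so
\[
\|\langle\tilde\phi,g_{\chi,\bn}\rangle\|_{L^2(I)}\le C/k
\]
for arbitrarily large $k$, with an absolute constant $C$. Thus $\int\chi^2\,\Sigma\phi:\bn^\perp\otimes\bn^\perp=0$ on $I$.

As $e\ne0$, there are a ball $\OO_0\subset\OO$ and two directions $\bn$ in our countable set, neither parallel nor orthogonal, such that $\bn\cdot e$ has no zeros in $\OO_0$. Varying $\chi$, we get $\Sigma\phi:\bn^\perp\otimes\bn^\perp=0$ in $\OO_0$ for both directions. The matrix $\Sigma\phi$ is symmetric and trace-free, so $\Sigma\phi=0$ on $I\times\OO_0$.

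\step{III} On $\OO_0$, the field $\phi(t)$ is therefore an infinitesimal rigid motion $\ell(t)$, with coefficients in $H^1(I)$. Equation \eqref{adj} shows that $\partial_t\ell$ is a gradient in $\OO_0$. Hence it is constant in space and is a gradient in all of $D$. Since $\Sigma\ell=0$ and $\Delta\ell=0$, the field $z:=\phi-\ell$ satisfies
\[
-\partial_tz-\nu\Delta z-(\Sigma z)u+\nabla\mathfrak q=0,\qquad\dive z=0\qquad\text{in }I\times D
\]
for a locally square integrable $\mathfrak q$. We have $(\Sigma z)u=(u\cdot\nabla)z-\sum_jz_j\nabla u_j+\nabla(u\cdot z)$. By \eqref{reg}, $u$ is bounded and $\nabla u\in C(I;L^4_{\loc})$. After reversing time, unique continuation gives $\phi=\ell$ on $I\times D$. Since $\phi(t)\in L^2(D)$, this forces $\phi=0$ on $I$. The interval $I$ is arbitrary, so $\phi(T)=0$ by continuity.
\end{proof}

\section{Mixing for finite-energy solutions}\label{sec3}
Let $P_t(a,\cdot)$ be the transition function in $H$. For a cost function $d$, let $\WW_d(\lambda,\lambda')$ be the infimum of $\E d$ over all couplings of the measures $\lambda$ and $\lambda'$.

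\subsection{Choice of parameters}
Put $\ff:=1+\|h\|^2/\nu_0+4\FB_0$. In case (a), we replace $\FB_0$ here by its supremum over $\mathcal K$. Let
\[
\kappa:=\frac{\nu_0}{8\ff},\qquad\alpha:=\min\Big\{\frac12,\frac{\kappa\nu_0^2}8\Big\}.
\]
By the It\^o formula, Lemma~\ref{mart} applies to $E=\|v\|^2$ and $G=\|\nabla v\|^2$. If $e^{-\nu_0T/2}\le\frac14$ and $v(0)=a$, it gives
\begin{gather}
\E\|v(T)\|^2\le\tfrac14\|a\|^2+K,\qquad\E e^{\kappa\|v(T)\|^2}\le C_0e^{\kappa\|a\|^2/2},\label{mom1}\\
\Big(\E\,\Gamma(a,Z)^{2\alpha}e^{2\kappa\|v(T)\|^2}\Big)^{1/2}\le C_Te^{\kappa\|a\|^2/2},\label{mom2}
\end{gather}
where $K$ and $C_0$ do not depend on $T$. Choose such a $T$, then $R$, and then $\epsilon>0$ so that
\begin{equation}\label{param}
3C_0e^{-\alpha\nu_0T}\le\tfrac14,\qquad C_Te^{-\kappa R^2/2}\le\tfrac14,\qquad C_T\sqrt\epsilon\le\tfrac14 .
\end{equation}

We apply Proposition~\ref{stab} to a compact set $\CC$ with $\PP\{Z\in\CC\}\ge1-\epsilon$, chosen as follows.

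In case (a), $Z$ depends continuously on $\{b_j\}\in\ell^2$ as an element of $L^2(\Omega;\XX^0)$. By the Prokhorov theorem, one set $\CC$ serves all $\{b_j\}\in\mathcal K$. We take for $H_0$ the linear span of the basis. The controls in $\EE_0$ then take values in $\spn\{e_1,\dots,e_N\}$ for some $N$. Increase $N$ so that $h$ is within distance $\nu_0^2$ of this span. This is the integer in Theorem~\ref{MT2}.

In case (b), we take $H_0=\R e_1$. The path $Z$ depends continuously on $(\beta_1,\dots,\beta_J)$. We let $\CC$ be the image of a compact set of good paths having probability at least $1-\epsilon$, and use the proof of Proposition~\ref{one}.

From now on the coefficients $b_j$ are fixed. For a control $\zeta$, let $z_\zeta$ solve $\partial_tz+\nu Az=\zeta$ with $z(0)=0$. In both cases, $\mathcal Z:=\{z_\zeta:\zeta\in\EE_0\}$ is a finite-dimensional subspace of the Cameron--Martin space of $Z$. For $\Lambda\ge1$, define
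\[
d(a,a'):=1\wedge\Big(\Lambda\|a-a'\|^\alpha e^{\kappa\min\{\|a\|^2,\|a'\|^2\}}\Big).
\]

\subsection{Construction of the coupling}
\begin{lemma}\label{contr}
If $\Lambda$ is large enough, then $\WW_d(P_T(a,\cdot),P_T(a',\cdot))\le\frac34d(a,a')$ whenever $d(a,a')<1$.
\end{lemma}

\begin{proof}
We may assume that $\|a\|\le\|a'\|$ and $s:=\|a-a'\|>0$. Then $d(a,a')=\Lambda s^\alpha e^{\kappa\|a\|^2}$ and $s\le\Lambda^{-1/\alpha}$.

If $\|a\|>R$, we drive both solutions by the same noise. By \eqref{diff}, \eqref{mom2}, and \eqref{param}, the expected cost is at most $\Lambda s^\alpha C_Te^{\kappa\|a\|^2/2}\le\frac14d(a,a')$.

Suppose that $\|a\|\le R$. Let $\zeta$ be the map given by Proposition~\ref{stab} for $\xi=(a'-a)/s$, and set $Z':=Z+s\,z_{\zeta(Z)}$. Since there are only finitely many such maps, the constants below do not depend on $a,a'$, or $\Lambda$.

\step{I} We compare the laws of $Z$ and $Z'$. Write $Z=Z_1+Z_2$, where $Z_1$ has a non-degenerate Gaussian density $\varpi$ on $\mathcal Z$ and is independent of $Z_2$. For fixed $Z_2$, the transformation has the form $z\mapsto z+s\Theta(z)$ on $\mathcal Z$, where $\Theta$ is bounded and Lipschitz uniformly in $Z_2$. For small $s$, it is a bi-Lipschitz bijection. By a change of variables, the total variation distance between $\varpi$ and its image is at most
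\[
\int_{\mathcal Z}\big|\varpi(z)-\varpi(z+s\Theta(z))\det(I+s\nabla\Theta(z))\big|\dd z\le Cs .
\]
On an extension of the probability space, there is therefore a variable $Z''$ with the law of $Z$ such that $\PP\{Z''\ne Z'\}\le Cs$. Our coupling is $(\Sol_T(a,Z),\Sol_T(a',Z''))$.

\step{II} Fix a bounded set containing $\CC$ and the supports of all the maps $\zeta$. On this set, we use \eqref{taylor} and \eqref{stab1}. Outside it, $Z'=Z$ and we use \eqref{diff}. For small $s$, this gives
\[
\|\Sol_T(a',Z')-\Sol_T(a,Z)\|\le s\Big(3e^{\nu_0^{-2}\|a\|^2-\nu_0T}+\I_{\{Z\notin\CC\}}\Gamma(a,Z)\Big).
\]
Since $\alpha\nu_0^{-2}\le\kappa/2$, estimates \eqref{mom1} and \eqref{mom2} bound the expected cost by
\[
\Lambda s^\alpha\big(3C_0e^{-\alpha\nu_0T}+C_T\sqrt\epsilon\big)e^{\kappa\|a\|^2}+Cs .
\]
By \eqref{param}, this is at most $\frac34d(a,a')$ when $\Lambda$ is large.
\end{proof}

We fix such a $\Lambda$. Since $d\le1$, the operator $P_T$ does not increase $\WW_d$. Hence Lemma~\ref{contr} remains true with $T$ replaced by any positive integer multiple of $T$.

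\subsection{Recurrence and proof of Theorem \ref{MT2}}
\begin{lemma}\label{small}
There are a positive integer multiple $T_*$ of $T$ and $\delta\in(0,\frac14]$ such that
\[
\WW_d(P_{T_*}(a,\cdot),P_{T_*}(a',\cdot))\le1-\delta\qquad\text{whenever }\|a\|^2+\|a'\|^2\le8K .
\]
\end{lemma}

\begin{proof}
Choose a finite linear combination $\zeta_0$ of the fields $b_je_j$ with $\|h+\zeta_0\|\le\nu_0^2$. Let $v,v'$ solve the deterministic equation with force $h+\zeta_0$ and initial data $a,a'$. They are bounded in $H$ uniformly in time, and $\nu_0\int_0^t\|\nabla v\|^2\dd s\le8K+\nu_0^3t/2$. By \eqref{diff}, $\|v(t)-v'(t)\|\le Ce^{-\nu_0t/2}$. Choose $T_*$ so that $d(v(T_*),v'(T_*))\le\frac14$ for all such $a,a'$.

On $[0,T_*]$, these solutions correspond to the path $Z_0=\E Z+z_{\zeta_0}$, which belongs to the support of the law of $Z$. By Lemma~\ref{det}, there is a ball around $Z_0$, independent of $a$ and $a'$, on which $d(\Sol_{T_*}(a,Z),\Sol_{T_*}(a',Z))\le\frac12$. This ball has positive probability.
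\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
We recall the argument of \cite{HMS11}. Put $\sigma:=\|a\|^2+\|a'\|^2$ and $\tilde d:=\sqrt{d\,(1+\vartheta\sigma)}$ with $\vartheta>0$. By the Cauchy--Schwarz inequality and \eqref{mom1},
\[
\WW_{\tilde d}(P_{T_*}(a,\cdot),P_{T_*}(a',\cdot))^2\le\WW_d(P_{T_*}(a,\cdot),P_{T_*}(a',\cdot))\,(1+\vartheta\sigma/4+2\vartheta K).
\]
If $d(a,a')<1$ or $\sigma\le8K$, the two lemmas bound the right-hand side by $(1-\delta)(1+2\vartheta K)\tilde d(a,a')^2$. Otherwise, it is at most
\[
1+\vartheta\sigma/2\le\frac{1+4\vartheta K}{1+8\vartheta K}\,\tilde d(a,a')^2 .
\]
For small $\vartheta$, the operator $P_{T_*}$ thus contracts $\WW_{\tilde d}$ by a fixed factor less than one.

We have $\tilde d(a,a')\ge1\wedge\|a-a'\|$, and $\E\|v(t)\|^2\le\|v_0\|^2+K$ for all $t$. Iterating the contraction gives
\[
\Big|\int f\,\dd P_t(a,\cdot)-\int f\,\dd P_{t'}(a',\cdot)\Big|\le C\|f\|_{\lip(H)}(1+\|a\|+\|a'\|)e^{-\gamma t},\qquad t'\ge t\ge0 .
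\]
Hence $P_t(0,\cdot)$ converges in the dual-Lipschitz metric to a probability measure $\mu$, which is invariant by the Feller property. Taking $a'=0$ and letting $t'\to\infty$ proves \eqref{mixH}, and \eqref{mixH} implies uniqueness.
\end{proof}

\section{Weighted energy estimates}\label{sec4}
A smooth function $\theta:\R\to(0,1]$ is called an \emph{$\varepsilon$-weight} if $|\theta'|+|\theta''|\le\varepsilon\theta$. The main result of this section holds for every flux.

\begin{prop}\label{mult}
There are $\varepsilon_0,C>0$ such that, for every $\varepsilon$-weight $\theta$ with $\varepsilon\le\varepsilon_0$, there is a symmetric operator $\sM$, bounded on $H$ and on $V$, with the following properties. For $v,a\in V$, put $E:=\langle\sM v,v\rangle$, $G:=\|\theta\nabla v\|^2$, and $\tilde v:=\sT_\theta v$. Then
\begin{gather}
\tfrac12\|\theta v\|^2\le E\le G,\qquad\|\theta^{-1}\sM v\|\le2\|\theta v\|,\qquad\|\nabla\sM v\|\le CG^{1/2},\label{M0}\\
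|\langle\A v,\sM v\rangle-\langle\A\tilde v,\tilde v\rangle|+\big|\|\nabla\tilde v\|^2-G\big|\le C\varepsilon G,\label{M1}\\
|\langle B(v,v),\sM v\rangle|\le C\varepsilon\|v\|_bG,\label{M2}\\
|\langle Q(a,v),\sM v\rangle|\le C\|\nabla a\|E^{1/2}G^{1/2}.\label{M3}
\end{gather}
\end{prop}

The operator $\sT_\theta^2$ preserves $V$ but is not symmetric. We correct it with the help of the following smoothing estimate.

\begin{lemma}\label{interp}
For $v\in H$, one has $\|\psi_v\|^2\le C\|v\|\|v\|_{V^*}$.
\end{lemma}

\begin{proof}
Let $\Psi\in H^2\cap H^1_0$ solve $-\Delta\Psi=\psi_v$. Then $\|\psi_v\|^2=\langle v,\nabla^\perp\Psi\rangle$ and $\|\Psi\|_{H^2}\le C\|\psi_v\|$. For $\delta\le\frac14$, let $m(y)$ be a standard cutoff equal to $0$ within distance $\delta$ of the walls and to $1$ beyond distance $2\delta$. On the layer of width $2\delta$, the $L^2$-norms of $\nabla\Psi$ and $\Psi$ are at most $C\delta^{1/2}\|\Psi\|_{H^2}$ and $C\delta^{3/2}\|\Psi\|_{H^2}$, respectively. Therefore
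\[
\|\nabla^\perp((1-m)\Psi)\|\le C\delta^{1/2}\|\psi_v\|,\qquad\|\nabla^\perp(m\Psi)\|_V\le C\delta^{-1/2}\|\psi_v\|.
\]
Thus $\|\psi_v\|\le C(\delta^{1/2}\|v\|+\delta^{-1/2}\|v\|_{V^*})$. Take $\delta=\|v\|_{V^*}/(4\|v\|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mult}]
\textbf{Step I.} Let $g:=\theta'/\theta$, so that $|g|+|g'|\le3\varepsilon$. For $v,w\in H$, we have
\[
\int_D\sT_\theta v\cdot\sT_{1/\theta}w=\langle(I+\sK)v,w\rangle,\qquad
\langle\sK v,w\rangle:=\int_D\big(g\,(\psi_v\partial_x\psi_w-\psi_w\partial_x\psi_v)-g^2\psi_v\psi_w\big).
\]
Integration by parts in $x$ gives
\begin{equation}\label{K}
|\langle\sK v,w\rangle|\le C\varepsilon\min\{\|\psi_v\|\|w\|,\|v\|\|\psi_w\|\}.
\end{equation}
For $n\ge0$, let $\mathsf P_n$ be the spectral projection of $A$ on $[4^n,4^{n+1})$. These projections sum to the identity. Consider the Banach space of operators $\mathsf Y$ on $H$ with finite norm
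\[
|\mathsf Y|:=\sup_{n,m}2^{\max\{n,m\}/2}\|\mathsf P_n\mathsf Y\mathsf P_m\| .
\]
Summing geometric series shows that $\|\mathsf Y\|\le C|\mathsf Y|$ and $|\mathsf Y\mathsf Y'|\le C|\mathsf Y||\mathsf Y'|$. Also $|\mathsf Y^*|=|\mathsf Y|$. By \eqref{K} and Lemma~\ref{interp}, $|\sK|\le C\varepsilon$.

The triangular truncation
\[
\mathsf U(\mathsf Y):=\sum_{n<m}\mathsf P_n\mathsf Y\mathsf P_m+\frac12\sum_n\mathsf P_n\mathsf Y\mathsf P_n
\]
does not increase $|\cdot|$, and $\mathsf U(\mathsf Y)-\mathsf U(\mathsf Y)^*=\mathsf Y$ for antisymmetric $\mathsf Y$. For small $\varepsilon$, the contraction principle gives a solution of
\[
\sR=\mathsf U(\sK^*-\sK+\sR^*\sK^*-\sK\sR),\qquad|\sR|\le C\varepsilon .
\]
Then $\sR-\sR^*=\sK^*-\sK+\sR^*\sK^*-\sK\sR$, which says that $(I+\sK)(I+\sR)$ is symmetric. Since $\mathsf P_n\sR\mathsf P_m=0$ for $m<n$, we have
\[
\|\mathsf P_n\sR v\|\le C\varepsilon2^{-n/2}\|v\|,\qquad\|\nabla\mathsf P_n\sR v\|\le C\varepsilon2^{-n/2}\|\nabla v\| .
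\]
The Gagliardo--Nirenberg inequality gives $\|\mathsf P_nw\|_3\le C2^{n/3}\|\mathsf P_nw\|$. Summing over $n$, we obtain
\begin{equation}\label{R}
\|\sR v\|+\|\sR v\|_3\le C\varepsilon\|v\|,\qquad\|\sR v\|_V\le C\varepsilon\|v\|_V .
\end{equation}

\step{II} Define $\sM:=\sT_\theta(I+\sR)\sT_\theta$. This operator is symmetric, because
\[
\langle\sM v,w\rangle=\langle(I+\sK)(I+\sR)\sT_\theta v,\sT_\theta w\rangle .
\]
A direct computation and \eqref{R} give $\sM v=\theta^2v+\theta r$, where $r:=\sR\tilde v-(0,g\psi_{\sR\tilde v}+2g\psi_{\tilde v})\in H^1_0$ satisfies
\begin{equation}\label{r}
\|r\|+\|r\|_3\le C\varepsilon\|\theta v\|,\qquad\|\nabla r\|\le C\varepsilon G^{1/2}.
\end{equation}
This proves \eqref{M0}. Up to errors of size $C\varepsilon G^{1/2}$ in $L^2$, both $\theta v$ and $\theta^{-1}\sM v$ equal $\tilde v$, and both $\theta\nabla v$ and $\theta^{-1}\nabla\sM v$ equal $\nabla\tilde v$. The form $\langle\A v,w\rangle$ is the integral of a bilinear expression in $(v,\nabla v)$ and $(w,\nabla w)$ with bounded coefficients. Hence \eqref{M1} follows.

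The Ladyzhenskaya inequality on each $D_j$ gives $\|\theta|v|^2\|\le C\|v\|_bG^{1/2}$. Integrating by parts, we obtain \eqref{M2}:
\[
|\langle B(v,v),\sM v\rangle|\le\int_D\theta|v|^2\big(\varepsilon\theta|v|+|\nabla r|+\varepsilon|r|\big)\le C\varepsilon\|v\|_bG .
\]
In the same way,
\[
|\langle Q(a,v),\sM v\rangle|\le\|\nabla a\|\|\theta v\|_4\|\theta v+r\|_4+\varepsilon\|a\|\|\theta v\|_4^2+\|a\|_6G^{1/2}\|r\|_3 .
\]
Together with \eqref{r} and $\|a\|_6\le C\|\nabla a\|$, this gives \eqref{M3}.
\end{proof}

We shall use the $\varepsilon$-weights $\theta_j(x):=\exp\big(-\frac\varepsilon5\sqrt{1+(x-j)^2}\big)$, $j\in\Z$. Their functionals are denoted by $E_j$ and $G_j$. They satisfy
\begin{equation}\label{equiv}
c\|v\|_{L^2(D_j)}^2\le E_j\le C\varepsilon^{-1}\|v\|_b^2,\qquad\sum\nolimits_j\theta_j^2\le C\varepsilon^{-1}.
\end{equation}

\section{Mixing for infinite-energy solutions}\label{sec5}
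\subsection{Approximation by finite-energy solutions}
In this subsection we assume \eqref{ES}. No non-degeneracy of the noise is needed.

\begin{prop}\label{cut}
For every $T\ge1$, there is a deterministic function $\chi\in C_0^\infty(\R)$ with the following property. If $R\ge1$ and $\|v_0\|_b\le R$, then $a:=\sT_\chi v(T)\in H$ satisfies
\begin{align}
\PP\{\|v(T)-a\|_b>e^{-\nu_0T/48}\}&\le CR^2e^{-cT},\label{cut1}\\
\PP\{\|a\|^2>r\}&\le CR^2e^{-cT}+Ce^{-cr}\qquad(r>0),\label{cut2}
\end{align}
where $C$ and $c$ do not depend on $T,R,r$.
\end{prop}

\begin{proof}
It suffices to treat $v_0\in H$, provided that $\chi$ does not depend on $v_0$. Indeed, general data are approximated by $\sum_{|j|\le n}\sT_{\eta_j}v_0$, whose $H_b$-norms are at most $CR$. The norms in \eqref{cut1} and \eqref{cut2} are lower semicontinuous under the convergence in Theorem~\ref{MT1}, so the Fatou lemma applies.

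\step{I} Put $\varepsilon:=\varepsilon_1e^{-\nu_0T/12}$ and $\tau:=\inf\{t\ge0:\varepsilon\|v(t)\|_b\ge\varepsilon_1\}$, where $\varepsilon_1>0$ is a small constant. We may assume that $R^2\varepsilon\le1$, since otherwise there is nothing to prove. For any $\varepsilon$-weight $\theta$, the It\^o formula applies to $E=\langle\sM v,v\rangle$, because $\sM$ is symmetric and bounded on $H$ and $V$. By \eqref{M0}--\eqref{M2}, up to time $\tau$,
\[
\dd E+\nu_0G\,\dd t\le\ff_\theta\,\dd t+\dd M,\qquad\dd\langle M\rangle\le\ff_\theta G\,\dd t,\qquad
\ff_\theta:=C\Big(\|\theta h\|^2+\sum\nolimits_ib_i^2\|\theta e_i\|^2\Big).
\]
Thus Lemma~\ref{mart} applies. For $\theta=\theta_j$, denote the constant and the random variable in that lemma by $\ff_j$ and $\Xi_j$. By \eqref{equiv}, $\sum_j\ff_j\le C/\varepsilon$. On the event $\{\tau\le T\}$,
\[
\varepsilon_1^2\le\varepsilon^2\|v(\tau)\|_b^2\le C\varepsilon^2\Big(R^2/\varepsilon+\sum\nolimits_j\ff_j(T+\Xi_j)\Big).
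\]
The Markov inequality gives
\begin{equation}\label{tau}
\PP\{\tau\le T\}\le C\varepsilon(R^2+T).
\end{equation}

\step{II} Let $\JJ:=\{0\}\cup\{j:\ff_j\ge\varepsilon^3\}$. This set has at most $C\varepsilon^{-4}$ elements. Define $\chi:=\sum_{j\in\JJ\cup(\JJ+1)}\eta_j$. Then $v(T)-a=\sT_{1-\chi}v(T)$ vanishes on $D_j$ for $j\in\JJ$. Since $e^{-\nu_0T/2}=C\varepsilon^6$, on the event $\{\tau>T\}$ we have
\[
\|v(T)-a\|_b^2\le C\sup_{j\notin\JJ}E_j(T)\le CR^2\varepsilon^5+C\Big(\sum\nolimits_{j\notin\JJ}\ff_j^2(1+\Xi_j)^2\Big)^{1/2}.
\]
As $\sum_{j\notin\JJ}\ff_j^2\le C\varepsilon^2$, the right-hand side has expectation at most $C\varepsilon$. It therefore exceeds $\varepsilon^{1/2}$ with probability at most $C\varepsilon^{1/2}$. Together with \eqref{tau}, this proves \eqref{cut1}.

\step{III} Let $S:=\sum_{j\in\JJ}\theta_j$ and $\theta:=S/(1+S)$. Since $|S'|\le\frac\varepsilon5S$ and $|S''|\le\frac{2\varepsilon}5S$, the function $\theta$ is an $\varepsilon$-weight. Moreover,
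\[
\theta\ge\tfrac13\ \text{ on }\supp\chi,\qquad\int_\R\theta^2\dd x\le\int_\R S\,\dd x\le C\varepsilon^{-5},\qquad\ff_\theta\le C .
\]
On $\{\tau>T\}$, Lemma~\ref{mart} for this weight gives $\|a\|^2\le CE(T)\le C(R^2\varepsilon+1+\Xi)$. Together with \eqref{tau}, this proves \eqref{cut2}.
\end{proof}

\begin{lemma}\label{compare}
There is a constant $C$ with the following property. Let $v$ be an infinite-energy solution and $\hat v$ a finite-energy solution driven by the same noise. Then, almost surely,
\[
1\wedge\|v(t)-\hat v(t)\|_b\le C\|v(0)-\hat v(0)\|_b\exp\Big(C\int_0^t\|\nabla\hat v\|^2\dd s\Big),\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
The difference $w:=v-\hat v$ solves $\partial_tw+\A w+B(w,w)+Q(\hat v,w)=0$. Suppose first that $w(0)\in H$, and fix a small $\varepsilon$. As long as $\|w\|_b\le1$, estimates \eqref{M1}--\eqref{M3} give $\frac{\dd}{\dd t}E_j\le C\|\nabla\hat v\|^2E_j$ for the weighted energies of $w$. By \eqref{equiv}, the assertion holds up to the first time at which $\|w\|_b\ge1$. After that time it holds because its right-hand side is non-decreasing. In general, approximate $v(0)$ by $\hat v(0)+\sum_{|j|\le n}\sT_{\eta_j}w(0)$ and use Theorem~\ref{MT1}.
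\end{proof}

\subsection{Proof of Theorem \ref{MT3}}
Let $R:=1+\|v_0\|_b$ and $\|f\|_{\lip(H_b)}\le1$. Then $\|f\|_{\lip(H)}\le1$ as well. It suffices to consider $t=(1+\delta)T$ with $T\ge1$, where $\delta\in(0,1)$ is chosen below. Let $a$ be given by Proposition~\ref{cut}, and let $\hat v$ be the finite-energy solution on $[T,\infty)$ with $\hat v(T)=a$. The event
\[
\Omega_T:=\{\|v(T)-a\|_b\le e^{-\nu_0T/48},\ \|a\|^2\le\delta T\}
\]
is determined at time $T$, and $\PP(\Omega_T^c)\le CR^2e^{-c\delta T}$.

By Lemma~\ref{mart}, we have $\int_T^t\|\nabla\hat v\|^2\dd s\le C\delta T$ on $\Omega_T$, except on a set of probability at most $2e^{-\nu_0\delta T}$. Here $C$ does not depend on $\delta$. When this bound holds, Lemma~\ref{compare} gives
\[
1\wedge\|v(t)-\hat v(t)\|_b\le C\exp(C\delta T-\nu_0T/48).
\]
Fix $\delta$ so small that the exponent is at most $-\nu_0T/96$. Then
\[
\E\,\I_{\Omega_T}|f(v(t))-f(\hat v(t))|\le Ce^{-cT}.
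\]
On the other hand, the Markov property and \eqref{mixH} give
\[
\Big|\E\,\I_{\Omega_T}\Big(f(\hat v(t))-\int f\,\dd\mu\Big)\Big|\le C(1+\sqrt T)e^{-\gamma\delta T}.
\]
These two bounds and the estimate of $\PP(\Omega_T^c)$ prove \eqref{mixX}, with a smaller $\gamma$.

For an initial law $\lambda$ on $X$, the dual-Lipschitz distance between the law of $v(t)$ and $\mu$ is therefore at most
\[
\int_X2\wedge\big(C(1+\|v_0\|_b^2)e^{-\gamma t}\big)\,\lambda(\dd v_0).
\]
This tends to zero by dominated convergence. If $\lambda$ is invariant, it follows that $\lambda=\mu$.\qed

\subsection{Proof of Proposition \ref{sharp}}
Let $v_0\in H_b$ be $\ell$-periodic in $x$, and let $w$ be the solution of \eqref{eq} with the same initial value and no forcing. By uniqueness, $w$ is periodic. Let $v_n$ and $Z_n$ be obtained from $v$ and $Z$ by replacing $x$ with $x+n\ell$. The field $v_n-Z_n-w$ has zero initial value and satisfies the hypotheses of Lemma~\ref{weakstab} with
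\[
m=|U+v_n|+|U+w|,\qquad g=m|Z_n| .
\]
Since $Z\in L^4((0,T)\times D)$, the right-hand side of \eqref{ws} tends to zero as $n\to\infty$. Thus $v_n(t)\rightharpoonup w(t)$ in every $L^2(D_j)$. Lower semicontinuity gives
\begin{equation}\label{far}
f_\infty(v(t))\ge1\wedge\tfrac12\|w(t)\|_b\qquad\text{almost surely.}
\end{equation}
The first assertion follows by taking the exact solution $w=e^{-\nu\pi^2t}(\sin\pi y,0)$.

By Grenier, Guo, and Nguyen \cite[Theorem~1.1]{GGN16}, for all sufficiently large $|\Phi|/\nu$ the linearization about $U$ has an exponentially growing mode with a non-zero wave number in $x$. Let $\ell$ be its period. For a semilinear parabolic equation with a quadratic nonlinearity, spectrum in the open right half-plane implies Lyapunov instability \cite[Theorem~5.1.3]{H81}. Hence $0$ is unstable for the unforced $\ell$-periodic problem, in the domain of the $\frac34$-power of the periodic Stokes operator.

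Suppose that the supremum in the second assertion tends to zero. By \eqref{far}, $\|w(t)\|_b\to0$ uniformly over $\ell$-periodic data with $\|v_0\|_b\le1$. Continuous dependence on bounded time intervals then makes $0$ Lyapunov stable in $L^2$. By parabolic smoothing, it is stable in the stronger norm too, which is a contradiction. Finally, $f_\infty(v(t))=0$ when $v_0=0$, so \eqref{mixX} cannot hold for any $\mu$.\qed

\appendix
\section{A priori energy estimates}
\begin{lemma}\label{det}
The maps $\Sol$ and $w_T$ are Lipschitz on bounded sets of $a,\xi\in H$, $Z\in\XX^0$, and $\zeta\in L^2(0,T;H)$. Uniformly on such sets, for $0\le s\le1$,
\begin{equation}\label{taylor}
\|\Sol_T(a+s\xi,Z+sz_\zeta)-\Sol_T(a,Z)-s\,w_T(a,Z;\xi,\zeta)\|\le Cs^2 .
\end{equation}
Assume \eqref{ES}, and let $w$ be either $\Sol(a',Z)-\Sol(a,Z)$ or a solution of \eqref{lin} with $\zeta=0$. Then, with $v=\Sol(a,Z)$,
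\begin{equation}\label{diff}
\|w(t)\|\le\|w(0)\|\exp\Big(-\nu_0t+\nu_0^{-1}\int_0^t\|\nabla v\|^2\dd s\Big).
\end{equation}
\end{lemma}

\begin{proof}
The energy estimate for $v-Z$ shows that $\Sol$ is bounded on bounded sets. For $v,v'$ bounded in $\XX$, the equation $\partial_tw+\A w+B(v',w)+B(w,v)=F$ has the energy bound
\[
\|w\|_\XX\le C\big(\|w(0)\|+\|F\|_{L^2(0,T;V^*)}\big).
\]
Also, $B$ is a bounded bilinear map from $\XX\times\XX$ to $L^2(0,T;V^*)$. Applied to differences, these facts give the Lipschitz bounds. The remainder in \eqref{taylor} solves \eqref{lin} with zero initial value and source $-B(v'-v,v'-v)$, where $v':=\Sol(a+s\xi,Z+sz_\zeta)$. Hence it is $O(s^2)$. Finally, \eqref{diff} follows from
\[
\tfrac12\tfrac{\dd}{\dd t}\|w\|^2+\nu_0\|\nabla w\|^2\le\sqrt2\|w\|\|\nabla w\|\|\nabla v\|
\]
and the Young and Poincar\'e inequalities.
\end{proof}

\begin{lemma}\label{mart}
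Let $0\le E\le G$ be adapted processes, with $E$ continuous. Suppose that, up to a stopping time $\tau$,
\[
\dd E+\nu_0G\,\dd t\le\ff\,\dd t+\dd M,\qquad\dd\langle M\rangle\le\ff\,G\,\dd t,
\]
where $\ff\ge0$ is a constant and $M$ is a continuous local martingale with $M(0)=0$. For every $T>0$, there is a random variable $\Xi\ge0$ with $\PP\{\Xi>r\}\le2e^{-\nu_0r}$ such that
\begin{align*}
E(t)+\frac{\nu_0}2\int_0^tG\,\dd s&\le E(0)+\ff\,(T+\Xi)&&\text{for }t\le T\wedge\tau,\\
E(T)&\le e^{-\nu_0T/2}E(0)+\ff\,(2/\nu_0+\Xi)&&\text{on }\{\tau\ge T\}.
\end{align*}
\end{lemma}

\begin{proof}
We may assume that $\ff>0$. Let $N$ be either $M$ or $\int_0^\cdot e^{\nu_0(s-T)/2}\dd M$. The exponential martingale inequality gives
\[
\PP\Big\{\sup_{t\le T\wedge\tau}\Big(N-\frac{\nu_0}{2\ff}\langle N\rangle\Big)>\ff r\Big\}\le e^{-\nu_0r}.
\]
Let $\ff\,\Xi$ be the larger of the two suprema. Integrating the differential inequalities for $E(t)$ and $e^{\nu_0(t-T)/2}E(t)$ gives the two assertions.
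\end{proof}

\section{Global well-posedness in the uniformly local spaces}
Following \cite{AZ14}, we apply the Gronwall inequality to each localized difference before taking a supremum in space. We do this in $V^*$, where no boundary corrector is needed. For $w\in H_b$, define $z_j\in H$ and $\NN_j$ by
\[
\langle z_j,\varphi\rangle=\langle w,\sT_{\eta_j}\varphi\rangle\quad(\varphi\in H),\qquad\NN_j:=\|z_j\|_{V^*}.
\]

\begin{lemma}\label{weakstab}
Let $w:[0,T]\to H_b$ satisfy \eqref{class} and the no-slip condition. Suppose that $\partial_tw-\nu\Delta w+\nabla\mathfrak q=\dive F$ in the sense of Definition~\ref{def}, where
\[
|F|\le m|w|+g,\qquad\sup_j\|m\|_{L^4((0,T)\times D_j)}\le M .
\]
Then, with $\omega_j:=e^{-|j|/2}$ and $C=C(\nu,M,T)$,
\begin{equation}\label{ws}
\sup_j\omega_j\Big(\sup_{t\le T}\NN_j^2+\int_0^T\|w\|_{L^2(D_j)}^2\dd t\Big)
\le C\sup_j\omega_j\Big(\|w(0)\|^2_{L^2(D_j)}+\|g\|^2_{L^2((0,T)\times D_j)}\Big).
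\end{equation}
Moreover, if a sequence is bounded in $H_b$ and each $\NN_j$ tends to zero along it, then it converges weakly to zero in every $L^2(D_j)$.
\end{lemma}

\begin{proof}
\textbf{Step I.} We first estimate the stream function. Let $\Psi\in H^2\cap H^1_0$ solve $-\Delta\Psi=\psi_w\I_{D_j}$. Since $1<\pi/2$, the exponentially weighted elliptic estimate in the strip gives $\|\Psi\|_{H^2(D_k)}\le Ce^{-|k-j|}\|\psi_w\|_{L^2(D_j)}$. With $\tilde\eta_k:=\eta_{k-1}+\eta_k+\eta_{k+1}$,
\[
\|\psi_w\|^2_{L^2(D_j)}=\langle w,\nabla^\perp\Psi\rangle=\sum_k\langle z_k,\nabla^\perp(\tilde\eta_k\Psi)\rangle=-\sum_k\int_D\psi_{z_k}\Delta(\tilde\eta_k\Psi).
\]
Lemma~\ref{interp} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{psi}
\|\psi_w\|^2_{L^2(D_j)}\le C\sum_ke^{-|k-j|}\|z_k\|\,\NN_k .
\end{equation}
Since $\|z_k\|\le C\|w\|_{L^2(D_{k-1}\cup D_k)}$, this proves the last assertion of the lemma.

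\step{II} Fix $j$ and omit it from the notation. Let $\|\cdot\|_*$ and $m_*$ denote the $L^2$-norm and the $L^4$-norm of $m$ on $D_{j-1}\cup D_j$. Put $\varphi:=A^{-1}z$, so that $\|\nabla\varphi\|=\NN$ and $\|\varphi\|_{H^2}\le C\|z\|$. Since $\partial_tz\in L^2(0,T;V^*)$,
\[
\tfrac12\tfrac{\dd}{\dd t}\NN^2+\nu\langle\nabla w,\nabla\sT_\eta\varphi\rangle=-\langle F,\nabla\sT_\eta\varphi\rangle .
\]

Integration by parts in $x$ shows that both $z$ and $\sT_\eta w$ are within $C\|\psi_w\|_*$ of $\eta w$ in $L^2$. Thus $\langle\sT_\eta w,z\rangle\ge\frac12\|\eta w\|^2-C\|\psi_w\|_*^2$. With $[\Delta,\eta]=2\eta'\partial_x+\eta''$, we also have
\[
\langle\nabla w,\nabla\sT_\eta\varphi\rangle-\langle\sT_\eta w,z\rangle
=\int_D\big(\Delta\psi_w\,[\Delta,\eta]\psi_\varphi-\Delta\psi_\varphi\,[\Delta,\eta]\psi_w\big).
\]
After one integration by parts in the first term, this is bounded by $C\|w\|_*\NN$. Finally, $\nabla\sT_\eta\varphi-\eta\nabla\varphi$ involves only $\varphi$ and $\psi_\varphi$, so
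\[
|\langle F,\nabla\sT_\eta\varphi\rangle|\le Cm_*\|\eta w\|\NN^{1/2}\|z\|^{1/2}+C\big(m_*\|w\|_*+\|g\|_*\big)\NN .
\]
The Young inequality now gives
\begin{equation}\label{local}
\tfrac{\dd}{\dd t}\NN^2+\tfrac\nu2\|\eta w\|^2\le C(1+m_*^4)\NN^2+C(1+m_*)\|w\|_*\NN+C\|\psi_w\|_*^2+C\|g\|_*^2 .
\end{equation}

\step{III} For an interval $I=[t_0,t_0+s]\subset[0,T]$ with $s\le1$, let
\[
Y:=\sup_j\omega_j\Big(\sup_I\NN_j^2+\int_I\|\eta_jw\|^2\dd t\Big)<\infty .
\]
Apply the Gronwall inequality to \eqref{local} for each $j$. Then use \eqref{psi}, the H\"older inequality in time, and the identity $w=\eta_jw+\eta_{j+1}w$ on $D_j$. We obtain
\[
Y\le C_M\sup_j\omega_j\Big(\NN_j(t_0)^2+\|g\|^2_{L^2(I\times D_j)}\Big)+C_Ms^{1/4}Y .
\]
Choose $s$ with $C_Ms^{1/4}\le\frac12$ and iterate over consecutive intervals. This proves \eqref{ws}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT1}]
Fix $T>0$ and a path $Z\in\XX^0$.

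\step{I} Let $v_0\in H$ with $\|v_0\|_b\le R$, where $R\ge1$. The field $w:=v-Z$ satisfies
\[
\partial_tw+\A w+B(w,w)+Q(Z,w)=-B(Z,Z)-Q(U,Z).
\]
For any flux, $\langle\A w,w\rangle\ge\nu\|\nabla w\|^2-C\|w\|^2$. By Proposition~\ref{mult}, there is $c>0$ such that, if $\varepsilon\le c$ and as long as $\varepsilon\|w\|_b\le c$, the weighted energies of $w$ satisfy
\[
\tfrac{\dd}{\dd t}E_j+\nu G_j\le C(1+\|\nabla Z\|^2)E_j+C(\|Z\|_4^4+\|Z\|^2).
\]
During this time, $E_j+\int G_j\,\dd t\le C_ZR^2/\varepsilon$ for all $j$, with $C_Z$ independent of $\varepsilon$. In particular, $\varepsilon^2\|w\|_b^2\le CC_ZR^2\varepsilon$. If $\varepsilon$ is small in terms of $R$ and $Z$, a continuity argument shows that the restriction holds on all of $[0,T]$. Hence the quantity \eqref{class} is bounded in terms of $R$, $T$, and $Z$, independently of $\|v_0\|$.

\step{II} The difference of two solutions $v,v'$ driven by the same noise satisfies the hypotheses of Lemma~\ref{weakstab} with $m=|U+v|+|U+v'|$ and $g=0$. The bound on $m$ follows from \eqref{class} and the Ladyzhenskaya inequality. This proves uniqueness.

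Let $v_0^n$ be as in the theorem, for instance $v_0^n=\sum_{|j|\le n}\sT_{\eta_j}v_0$. By Step~I and Lemma~\ref{weakstab}, the solutions $v^n$ converge strongly in every $L^2((0,T)\times D_j)$, and $v^n(t)$ converges weakly in every $L^2(D_j)$ for each $t$. The limit inherits \eqref{class} and the no-slip condition. The strong convergence allows us to pass to the limit in the nonlinear term, so the limit is a solution.

As a pointwise weak limit of measurable maps, $v(t)$ is a Borel function of $v_0$ and $Z|_{[0,t]}$. Hence $v$ is adapted. The Markov property follows from uniqueness and the independence of the increments of $W$.
\end{proof}

\end{document}
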